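\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Qb}{\overline Q}
\newtheorem{proposition}{Proposition}

\title{A short proof of the associativity conditions for the hidden
symmetry algebras of quasi-exactly solvable matrix operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(N,V)$ be the space of polynomials of degree at most $N$ in $V$
variables. The operators preserving $P(N-\Delta,V)\oplus P(N,V)$ suggest a
family of non linear superalgebras extending $gl(V+1)$. Brihaye and Nuyts
showed that the Jacobi identities select two series in this family. We give
a short proof of their theorem, in which the combinatorics of Young
symmetrizers is replaced by the Leibniz rule and the differentiation of one
polynomial. The same computation settles the problem for each individual
value of the structure constants, including the degenerate ones.
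\end{abstract}

\section{Introduction}

A differential operator which leaves invariant a finite dimensional space of
polynomials has some eigenvalues that can be found by linear algebra. Such
operators are called quasi-exactly solvable. In the simplest case they are
built from a representation of $sl(2)$, their hidden symmetry \cite{tur}.

For pairs of polynomials in one variable whose degrees differ by $\Delta$,
the hidden symmetry is a superalgebra. It is $osp(2,2)$ for $\Delta=1$
\cite{shtu} and it is non linear for $\Delta\geq2$. The constraints coming
from the Jacobi identities were solved for $\Delta=2,3$ in \cite{bk}, and a
family with three parameters was studied for $\Delta=2$ in \cite{bgkn}.

Brihaye and Nuyts \cite{bn} treated all values of $\Delta$ in any number $V$
of variables. They set to zero one irreducible component of the
anticommutator of two fermionic generators. Their main result,
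\cite[Proposition 2]{bn}, states that only two components can be chosen and
that each choice fixes the $gl(1)$ charge of these generators. The proof
expands a Young symmetrizer, sorts the terms into two types and obtains four
coefficients by separate counts of permutations. Other polynomial extensions
of $gl(n)$, in which all such anticommutators vanish, were studied later
\cite{jr,jry}. We know of no second proof of the theorem of \cite{bn}.

The aim of this note is to derive that theorem from a single formula,
equation (\ref{key}) below. The relations and their reduction to the
condition (\ref{jac}) are due to \cite{bn}; we repeat the reduction and
assume no result of that paper. The device of writing symmetric tensors as
polynomials, and antisymmetrized pairs of indices as determinants, belongs
to classical invariant theory \cite{olver}. What we add is the observation
that (\ref{jac}) factors through a differential operator in commuting
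variables, which does not depend on the structure constants $\alpha_m$.

Sect.~2 contains the notations and the ordering rules. The theorem is stated
and discussed in Sect.~3 and proved in Sect.~4. Sect.~5 is a supplement, not
needed for the theorem, which shows that the resulting algebras have no
hidden relations.

\section{Operators preserving $P(N-\Delta,V)\oplus P(N,V)$}

Fix integers $V\geq1$ and $\Delta\geq1$. Scalars are complex and tensor
indices run from $0$ to $V$. We write $[A]=[a_1,\ldots,a_\Delta]$, and
$[\hat A_i]$ for the same list without $a_i$. The symbol $S[\,\cdot\,]$
stands for the sum over all permutations of the indices shown.

The operators considered in \cite{bn} are bosonic generators $J_a^b$ and
fermionic generators $Q_{[A]}$, $\Qb^{[B]}$, symmetric in their indices. We
need only the form of their ordering rules:
\begin{align}
[J_a^b,J_c^e]&=\delta_a^eJ_c^b-\delta_c^bJ_a^e ,\label{jj}\\
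[J_a^b,Q_{[A]}]&=k\,\delta_a^b\,Q_{[A]}
   -\sum_{i=1}^\Delta\delta_{a_i}^b\,Q_{[\hat A_i,a]} ,\label{jq}\\
[J_a^b,\Qb^{[A]}]&=-k\,\delta_a^b\,\Qb^{[A]}
   +\sum_{i=1}^\Delta\delta_a^{a_i}\,\Qb^{[\hat A_i,b]} ,\label{jqb}\\
\{Q_{[A]},\Qb^{[B]}\}&=\sum_{m=0}^\Delta\frac{\alpha_m}{(\Delta!)^2}\,
   S[A]\,S[B]\;J_{a_1}^{b_1}\cdots J_{a_m}^{b_m}\,
   \delta_{a_{m+1}}^{b_{m+1}}\cdots\delta_{a_\Delta}^{b_\Delta}.\label{qqb}
\end{align}
For the differential operators of \cite{bn}, $k=\Delta$ and the $\alpha_m$
have particular values. From now on the generators are abstract and
$k,\alpha_0,\ldots,\alpha_\Delta$ are arbitrary numbers.

The set of rules (\ref{jj})--(\ref{qqb}) is unchanged by the
\emph{conjugation} which reverses all products and exchanges
$J_a^b\leftrightarrow J_b^a$, $Q_{[A]}\leftrightarrow\Qb^{[A]}$.

\section{Abstract algebras}

Let $p$ be an integer with $0\leq2p\leq\Delta$. To the Young diagram with
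rows of lengths $2\Delta-2p$ and $2p$ we attach the element
\[
S_Y=S[a_1,\ldots,a_\Delta,c_{2p+1},\ldots,c_\Delta]\;S[c_1,\ldots,c_{2p}]
    \prod_{i=1}^{2p}\bigl(1-(a_i,c_i)\bigr).
\]
Here $(a_i,c_i)$ exchanges two indices and the rightmost factor acts first.
The rules of Sect.~2 are completed by
\begin{equation}
S_Y\{Q_{[A]},Q_{[C]}\}=0 \label{qq}
\end{equation}
and by a constraint of the same form on the $\Qb$'s, with an integer
$\bar p$ in place of $p$.

The Jacobi identities containing a $J$ express covariance, and they hold for
all values of the parameters. Indeed, (\ref{jj}) defines $gl(V+1)$. The rule
(\ref{jq}) is its representation by the operators
$k\delta_a^b-y_a\,\partial/\partial y_b$ on homogeneous polynomials of degree
$\Delta$, and (\ref{jqb}) is the dual representation. The two sides of
(\ref{qqb}) transform alike because the terms in $k$ cancel. The left hand
sides of (\ref{qq}) span an invariant subspace because permutations of
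indices commute with $gl(V+1)$.

The identity for three $Q$'s involves neither $k$ nor the $\alpha_m$, and it
holds in the associative algebra defined by the homogeneous relations
(\ref{qq}) alone. Up to conjugation, there remains
\[
[\{Q_{[A]},\Qb^{[B]}\},Q_{[C]}]+[\{Q_{[C]},\Qb^{[B]}\},Q_{[A]}]
=[\Qb^{[B]},\{Q_{[A]},Q_{[C]}\}] .
\]
For the components of $\{Q,Q\}$ which are left free, this just gives their
commutator with $\Qb$. For the component (\ref{qq}) it is the condition
\begin{equation}
S_Y\Bigl([\{Q_{[A]},\Qb^{[B]}\},Q_{[C]}]
        +[\{Q_{[C]},\Qb^{[B]}\},Q_{[A]}]\Bigr)=0 . \label{jac}
\end{equation}
Thus the relations are \emph{compatible with the Jacobi identities} when
(\ref{jac}), with (\ref{qqb}) inserted, follows from (\ref{jj}) and
(\ref{jq}), and the conjugate statement holds for $\bar p$.

Let $d$ be the largest $m$ with $\alpha_m\neq0$ (and $d=0$ if there is
none).

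\begin{proposition}
The relations (\ref{jj})--(\ref{qq}) are compatible with the Jacobi
identities, whatever the values of the $\alpha_m$, in the following two
cases:
\begin{enumerate}
\item $p=\bar p=0$ and $k=\Delta$;
\item $\Delta$ is even, $2p=2\bar p=\Delta$ and $k=-1$.
\end{enumerate}
If $\alpha_\Delta\neq0$, or if $d\geq2$, they are compatible in no other
case.
\end{proposition}

This contains \cite[Proposition 2]{bn}, where the $\alpha_m$ are free
parameters. The two cases require different values of $k$. Hence, under the
last hypothesis, (\ref{qq}) cannot be imposed for two values of $p$ at once.

\begin{description}
\item[Case 1. The algebra ${\cal A}(V,\Delta,\alpha_m)$.]
The diagram has a single row, so the totally symmetric part of $\{Q,Q\}$
vanishes. This series contains the hidden symmetry algebras of the operators
of Sect.~2.

\item[Case 2. The algebra ${\cal B}(V,\Delta,\alpha_m)$.]
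The diagram has two rows of the same length.

\item[Exceptional solutions.]
Some hypothesis on the $\alpha_m$ is needed for the last statement. If
$d=0$, then (\ref{jac}) is trivially true. If $d=1$, we shall find that the
relations are compatible exactly when
\begin{equation}
\bar p=p ,\qquad \Delta\,k=(\Delta-2p)^2-2p . \label{exc}
\end{equation}
\end{description}

\section{Proof of proposition 1}

Put $r=2p$ and $\ell=\Delta-r$. Let $x=(x_a)$ and $y=(y_a)$ be commuting
variables, and let $\xi=(\xi_a)$, $u=(u^a)$, $v=(v^a)$, $w=(w^a)$ be
numerical vectors. Summing over repeated indices, we write $x_w=w^ax_a$,
$\xi_w=w^a\xi_a$, $\xi\cdot\partial_x=\xi_a\,\partial/\partial x_a$, and so
on.

If $\phi$ is a homogeneous polynomial of degree $\Delta$ in $x$ (or in $y$),
let $Q(\phi)$ be the result of replacing each monomial
$x_{a_1}\cdots x_{a_\Delta}$ by $Q_{[A]}$. With
\[
K_w=w^a\xi_bJ_a^b ,\qquad \Qb_\xi=\xi_{b_1}\cdots\xi_{b_\Delta}\Qb^{[B]} ,
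\]
the rules (\ref{qqb}) and (\ref{jq}) give
\begin{equation}
\begin{split}
\{Q(x_w^\Delta),\Qb_\xi\}&=\sum_m\alpha_m\,\xi_w^{\Delta-m}K_w^m ,\\
[K_w,Q(\psi)]&=Q\bigl(k\,\xi_w\psi-y_w\,\xi\cdot\partial_y\psi\bigr),
\qquad \psi=\psi(y).
\end{split}\label{rules}
\end{equation}
Define a linear map $T$ on the polynomials of bidegree $(\Delta,\Delta)$ in
$(x,y)$ by
\[
T\bigl(\phi(x)\psi(y)\bigr)=[\{Q(\phi),\Qb_\xi\},Q(\psi)] .
\]

\paragraph{The Young element.}
The left hand side of (\ref{jac}) is symmetric in $[B]$, in the indices of
the first row, and in those of the second row. It therefore vanishes if and
only if it does so after these three groups of indices are contracted with
copies of arbitrary vectors $\xi$, $u$ and $v$ respectively. By continuity we
may take $u,v$ linearly independent.

In this contraction each of the $r$ antisymmetrized pairs $a_i,c_i$ gives a
factor $\omega(x,y)=x_uy_v-x_vy_u$, and each of the other $\ell$ pairs gives
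$x_uy_u$. Since $r$ is even, the two terms of (\ref{jac}) contribute equally.
So (\ref{jac}) says that, for all $\xi,u,v$,
\[
T(\tau)=0 ,\qquad\text{where}\quad \tau=\omega(x,y)^r\,(x_uy_u)^\ell .
\]

\paragraph{Factorization of $T$.}
Define a linear map $G$ on the polynomials of bidegree $(\Delta-1,\Delta)$ by
comparing the coefficients of the monomials in $w$ in
\begin{equation}
G\bigl(\Delta\,x_w^{\Delta-1}\psi(y)\bigr)
=\sum_{m=1}^\Delta\alpha_m\,\xi_w^{\Delta-m}
  \sum_{i+j=m-1}K_w^i\,Q(\psi)\,K_w^j . \label{G}
\end{equation}
This is possible because both sides are homogeneous of degree $\Delta-1$ in
$w$. By (\ref{rules}) and the Leibniz rule for $[K_w^m,Q(\psi)]$,
\[
T(x_w^\Delta\psi)=G\Bigl(\Delta\,x_w^{\Delta-1}
   \bigl(k\,\xi_w\psi-y_w\,\xi\cdot\partial_y\psi\bigr)\Bigr).
\]
The products $x_w^\Delta\psi$ span the domain of $T$. Hence $T=G\circ L$,
with
\[
L=k\,\xi\cdot\partial_x-(y\cdot\partial_x)(\xi\cdot\partial_y)
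 =(k+1)\,\xi\cdot\partial_x-(\xi\cdot\partial_y)(y\cdot\partial_x).
\]

\paragraph{Computation of $L\tau$.}
Put $s=\omega(\xi,y)/\omega(x,y)$ and $t=\xi_u/x_u$. We use $\omega(y,y)=0$
and $\omega(x,\xi)\,y_u=\omega(x,y)\,\xi_u-\omega(\xi,y)\,x_u$. Logarithmic
differentiation then gives
\[
\xi\cdot\partial_x\tau=(rs+\ell t)\,\tau ,\qquad
y\cdot\partial_x\tau=\ell\,\frac{y_u}{x_u}\,\tau ,
\]
\[
\xi\cdot\partial_y\Bigl(\frac{y_u}{x_u}\,\tau\Bigr)
  =\bigl(r(t-s)+(\ell+1)t\bigr)\,\tau .
\]
With the second form of $L$ we obtain
\begin{equation}
\boxed{\;L\tau=(\lambda s+\mu t)\,\tau ,\qquad
\lambda=r\,(k+1+\ell),\qquad \mu=\ell\,(k-\Delta).\;} \label{key}
\end{equation}

\paragraph{Sufficiency.}
In case 1 we have $r=0$, $k=\Delta$. In case 2 we have $\ell=0$, $k=-1$. In
both cases $\lambda=\mu=0$, so that $T(\tau)=G(L\tau)=0$ for all $\alpha_m$.
The condition on the $\Qb$'s follows by conjugation.

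\paragraph{Necessity.}
Suppose that (\ref{jac}) holds and that $d\geq1$. Choose
$\xi=u=(1,0,\ldots,0)$ and $v=(0,1,0,\ldots,0)$, and write
$L\tau=\sum_ix_0^{\Delta-1-i}x_1^i\,\psi_i(y)$.

We work modulo terms with fewer than $d-1$ factors $J$, so that the factors
in (\ref{G}) can be freely reordered. For $w=(1,z,0,\ldots,0)$ this gives
\[
G\bigl(\Delta\,(x_0+zx_1)^{\Delta-1}\psi\bigr)\equiv
d\,\alpha_d\,Q(\psi)\,(J_0^0+zJ_1^0)^{d-1} .
\]
Comparing the powers of $z$, we find
\[
0=G(L\tau)\equiv\frac{d\,\alpha_d}{\Delta}\sum_{i=0}^{d-1}
 \binom{d-1}{i}\binom{\Delta-1}{i}^{-1}
 Q(\psi_i)\,(J_0^0)^{d-1-i}(J_1^0)^i .
\]
The products of one $Q_{[A]}$ with an ordered monomial in the $J$'s are
linearly independent modulo (\ref{jj}), (\ref{jq}). This follows from the
Poincar\'e--Birkhoff--Witt theorem for the semidirect sum of $gl(V+1)$ with
the module (\ref{jq}). Hence $\psi_i=0$ for $i<d$, that is, $x_1^d$ divides
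$L\tau$. Now (\ref{key}) reads
\[
x_0\,\omega(x,y)\,L\tau=\bigl((\lambda+\mu)\,x_0y_1-\mu\,x_1y_0\bigr)\,\tau ,
\]
and $x_1$ does not divide $\tau$. So $\lambda+\mu=0$, and if $d\geq2$ also
$\mu=0$. If $d=\Delta=1$, then $r=0$ and so $\lambda=0$. Under either
hypothesis of the proposition we therefore have $\lambda=\mu=0$.

If $r=0$, then $\mu=0$ gives $k=\Delta$. If $r>0$, then $\lambda=0$ gives
$k=-1-\ell\neq\Delta$, and $\mu=0$ forces $\ell=0$, $k=-1$. By conjugation
the same alternative holds for $\bar p$, with the same $k$. Hence $\bar p=p$,
and proposition 1 is proved. \hfill$\Box$

\paragraph{The exceptional solutions.}
For $d=1$, equation (\ref{G}) says that
$G(\chi)=(\alpha_1/\Delta)\,Q(\chi|_{x=\xi})$. At $x=\xi$ we have $s=t=1$
for generic $\xi$, so
\[
T(\tau)=\frac{\alpha_1}{\Delta}\,(\lambda+\mu)\,Q(\tau|_{x=\xi}) .
\]
Thus (\ref{jac}) is equivalent to $\lambda+\mu=\Delta k+r-\ell^2=0$. The
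value of $k$ so defined decreases strictly with $p$. The conjugate condition
then amounts to $\bar p=p$, which proves (\ref{exc}).

\section{Normal ordering in the abstract algebras}

One may ask whether longer products impose conditions beyond the Jacobi
identities. They do not. The argument is the usual one for algebras with a
triangular decomposition; see \cite{bb} for a general treatment.

Let $U$ be the enveloping algebra of $gl(V+1)$. Let $\cal N$ be the algebra
generated by the $Q$'s subject only to (\ref{qq}), and $\overline{\cal N}$ its
analogue for the $\Qb$'s. Let $\cal H$ be the algebra defined by all the
relations.

\begin{proposition}
The product map ${\cal N}\otimes U\otimes\overline{\cal N}\to{\cal H}$ is
bijective if and only if the relations are compatible with the Jacobi
identities.
\end{proposition}

We use the diamond lemma \cite{berg}. It concerns rules which replace a word
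by a combination of smaller words, for a well ordering compatible with
products. If the two reductions of every overlap (or inclusion) of left hand
sides can be brought to the same result, then the words to which no rule
applies form a basis of the algebra defined by the rules.

Give weight $1$ to the $J$'s and weight $\Delta$ to the $Q$'s and $\Qb$'s.
Order the words by weight and then lexicographically, with $Q<J<\Qb$. The
relations (\ref{jj})--(\ref{qqb}) are then rules of this kind. Their only
overlaps are of the types $JJJ$, $JJQ$, $\Qb JJ$ and $\Qb JQ$. For each of
them the agreement of the two reductions is a Jacobi identity containing a
$J$, checked in Sect.~3. The algebra $\widetilde{\cal H}$ defined by
(\ref{jj})--(\ref{qqb}) is therefore $F\otimes U\otimes\overline F$ as a
vector space, where $F$ and $\overline F$ are the free algebras on the $Q$'s
and on the $\Qb$'s.

Let $R\subset F$ be the span of the left hand sides of (\ref{qq}). We know
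that $[J,R]\subset R$, and (\ref{jac}) states that $[\Qb,R]=0$ in
$\widetilde{\cal H}$. When this holds, the $J$'s and $\Qb$'s can be moved to
the right of $R$. The ideal generated by $R$ is then
\[
FR\,\widetilde{\cal H}=(FRF)\otimes U\otimes\overline F .
\]
By conjugation, the constraint on the $\Qb$'s generates the ideal
$F\otimes U\otimes(\overline F\,\overline R\,\overline F)$. The quotient by
the sum of these ideals is ${\cal N}\otimes U\otimes\overline{\cal N}$.

Conversely, if (\ref{jac}) fails, its left hand side provides a non zero
element of ${\rm span}\{Q_{[A]}\}\otimes U\subset{\cal N}\otimes U$ which
vanishes in $\cal H$. The conjugate condition is treated in the same way.
\hfill$\Box$

\section{Summary and Conclusions}

The only Jacobi identity which restricts the relations
(\ref{jj})--(\ref{qq}) has the form $G(L\tau)=0$, up to conjugation. The
polynomial $\tau$ carries the Young diagram and the operator $L$ carries the
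charge $k$. The map $G$ contains the constants $\alpha_m$ and all the non
commuting products.

By (\ref{key}), $L\tau$ can vanish identically only when the diagram is a
rectangle. This gives the two series ${\cal A}(V,\Delta,\alpha_m)$ and
${\cal B}(V,\Delta,\alpha_m)$ of Brihaye and Nuyts, and it explains why the
$\alpha_m$ remain free. The leading term of $G$ excludes all other solutions
as soon as $\{Q,\Qb\}$ is non linear in the $J$'s. In the linear case the
solutions are given by (\ref{exc}).

\begin{thebibliography}{99}

\bibitem{tur} A.V. Turbiner, Commun. Math. Phys. {\bf 118} (1988) 467.

\bibitem{shtu} M.A. Shifman and A.V. Turbiner, Commun. Math. Phys. {\bf 126}
(1989) 347.

\bibitem{bk} Y. Brihaye and P. Kosinski, J. Math. Phys. {\bf 35} (1994) 3089,
arXiv:hep-th/9307099.

\bibitem{bgkn} Y. Brihaye, S. Giller, P. Kosinski and J. Nuyts, Commun. Math.
Phys. {\bf 187} (1997) 201, arXiv:solv-int/9612009.

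\bibitem{bn} Y. Brihaye and J. Nuyts, {\it The hidden symmetry algebras of a
class of quasi-exactly solvable multi dimensional operators},
arXiv:q-alg/9701016.

\bibitem{jr} P.D. Jarvis and G. Rudolph, {\it Polynomial super-$gl(n)$
algebras}, arXiv:hep-th/0301209.

\bibitem{jry} P.D. Jarvis, G. Rudolph and L.A. Yates, {\it A class of
quadratic deformations of Lie superalgebras}, arXiv:1010.3765.

\bibitem{olver} P.J. Olver, {\it Classical Invariant Theory}, Cambridge
University Press (1999).

\bibitem{bb} Y. Bazlov and A. Berenstein, {\it Braided doubles},
arXiv:0706.0243.

\bibitem{berg} G.M. Bergman, {\it The diamond lemma for ring theory}, Adv.
Math. {\bf 29} (1978) 178.

\end{thebibliography}

\end{document}
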